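\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hvee}{\mathrm{h}^\vee}
\newcommand{\ft}{[\![t]\!]}
\newcommand{\av}[1]{\langle #1\rangle}
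\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\red}{red}

\title[The families index of the Atiyah-Bott classes]{The families index of the Atiyah-Bott classes and Gromov-Witten gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
The Teleman-Woodward formula computes the index of the Atiyah-Bott classes on the stack of $G$-bundles over a fixed curve. When the curve moves, the index is a K-class on the base, and that formula gives only its rank. We compute the whole Chern character, for every simple simply connected $G$, every level $k\ge 0$ and every genus. We then construct K-classes on the moduli spaces of stable curves that satisfy the gluing axioms of a K-theoretic Gromov-Witten theory and have the same Chern character as the index over smooth curves. Their Chern characters are explicit sums over stable graphs. As an application we find the Chern characters of the bundles whose ranks are given by the equivariant Verlinde formula for Higgs bundles.
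\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple and simply connected complex Lie group, and let $\fM_\Sigma$ be the stack of $G$-bundles on a smooth projective curve $\Sigma$ of genus $g$. Its Picard group has a positive generator $L$, and the Verlinde formula gives the Euler characteristic of $L^k$. A representation $V$ of $G$ determines a vector bundle $EV$ on $\fM_\Sigma\times\Sigma$. Restriction to a point of $\Sigma$ and direct image along $\Sigma$ turn $EV$ into the \emph{evaluation classes} and \emph{index classes} of Atiyah and Bott \cite{AB}.

Teleman and Woodward \cite{TW} computed the Euler characteristic of $L^k$ twisted by any product of these classes. Their formula contains Witten's integration formulas as a limit, and it underlies the equivariant Verlinde formula for Higgs bundles \cite{GP,AGP,HL}. Loizides \cite{Loi} proved a counterpart for flat connections on surfaces with boundary. See \cite{Tra} for recent residue formulas for parabolic Higgs bundles.

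These results concern one curve at a time. As the curve varies, the index becomes a K-class on the moduli space $\M_{g,n}$ of pointed curves. Frenkel, Teleman and Tolland \cite{FTT} proposed that such classes, suitably extended to stable curves, are the K-theoretic Gromov-Witten invariants of the stack $\mathrm{pt}/G$. They constructed the extension for the group $\bC^\times$ by completing the stack of bundles, and Halpern-Leistner and Fernandez Herrero have studied such completions for $GL_N$. The problem we address is to compute the classes for a general simple group, and to extend them to stable curves compatibly with gluing.

With no index class present, one has the bundles of conformal blocks. Their Chern characters are known on $\M_{g,n}$ by projective flatness \cite{TUY,Tsu}, and on $\Mbar_{g,n}$ by a theorem of Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ}. A single index class can be handled by Riemann-Roch. A product of index classes leads to evaluation classes at colliding points, where the index is no longer a bundle of conformal blocks. We know of no earlier formula for such products beyond the rank.

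Our starting point is the mechanism in \cite{Loi}. There an index class is realized by a boundary problem over a framed moduli space. The affine Weyl group moves the boundary condition by finitely many Fourier modes, and so changes the class by a derivative of the character of $V$. After exponentiation this is a twisted periodicity, which is solved by Poisson summation. In a family of curves the boundary circle rotates, and the $n$-th mode is twisted by $q^n$, where $q$ is the cotangent line. The derivative then becomes a $q$-difference quotient, and the delta functions of Poisson summation become heat kernels.

To state the result, let $\ell=k+\hvee$. Let $\F$ be the finite subset of the maximal torus over which the Verlinde sum runs, and let $\hJ$ be the Weyl denominator, normalized so that this sum is $\sum_{f\in\F}\hJ(f)^{2-2g}$. Let $\Delta$ be the Laplacian of the torus, $\Delta e^\nu=|\nu|^2e^\nu$. Given characters $U,V_1,\dots,V_m$ of $G$ and formal variables $s=(s_1,\dots,s_m)$, put $A=\sum s_iV_i$ and
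\begin{equation}\label{e:B}
\B_f(U)=\Big(e^{-z\Delta/2\ell}\Big(\hJ\,U\exp\frac{A}{1-e^z}\Big)\Big)(f)\in\bC(\!(z)\!)[\![s]\!].
\end{equation}
We will see that
\begin{equation}\label{e:Phi}
\Phi_f(s,z)=z\log\B_f(1),\qquad \av{U}_f(s,z)=\B_f(U)/\B_f(1)
\end{equation}
have no pole at $z=0$.

\begin{theorem}\label{t:main}
Let $\pi\colon C\to B$ be a family of smooth projective curves. Let $K=c_1(\omega_\pi)$ and $\lambda_1=c_1(\pi_*\omega_\pi)$. For $\N_1,\dots,\N_m\in K^0(C)$, let $\E(V_i\otimes\N_i)=R\pi_*(EV_i\otimes\N_i)$. Then in $H^*(B)[\![t_1,\dots,t_m]\!]$,
\begin{multline*}
\ch\ind^k\Big(\exp\sum_i t_i\,\E(V_i\otimes\N_i)\Big)\\
=e^{-\frac12\dim(G)\lambda_1}\sum_{f\in\F}\exp\Big(-\pi_*\Phi_f\big(t_1\ch\N_1,\dots,t_m\ch\N_m,K\big)\Big).
\end{multline*}
\end{theorem}

Evaluation classes are included, by taking $\N_i$ to be the structure sheaf of a section, and the sections are allowed to meet. When $B$ is a point the theorem reduces to the Teleman-Woodward formula (Remark \ref{r:TW}). Periodicity alone does not determine the index, and both \cite{TW} and \cite{Loi} finish by localizing to abelian bundles. We finish instead with a rigidity lemma for cohomology classes on powers of the curve. In particular the Teleman-Woodward formula is not an input.

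We turn to stable curves. Let $R$ be the complexified representation ring of $G$, and let $H\subset R$ be the span of the irreducible characters of level at most $k$. Fix $A\in tR[q^{\pm1}]\ft$. It defines a series of index classes $\E(A)$, with $q$ read as $\omega_\pi$. It also defines functionals \eqref{e:B}, with $q$ read as $e^z$. Write
\begin{equation}\label{e:a}
\log\B_f(1)=\sum_{j\ge-1}a_{f,j}z^j .
\end{equation}
In Section \ref{s:normal} we construct a linear map $P\colon H\to H[q^{\pm1}]\ft$, equal to the identity at $t=0$, with the following property. If
\begin{equation}\label{e:Psi}
\Psi_f(u)=e^{-a_{f,-1}/z}\B_f(Pu)\in\bC[\![z,t]\!],
\end{equation}
then the bilinear form
\begin{equation}\label{e:eta}
\eta(u,u')=\sum_{f\in\F}\Psi_f(u)(z)\,\Psi_f(u')(-z)
\end{equation}
is non-degenerate and independent of $z$.

\begin{theorem}\label{t:stable}
For $n\ge1$ and $2g-2+n>0$ there are $S_n$-equivariant linear maps
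\[ \Omega_{g,n}\colon H^{\otimes n}\to K^0(\Mbar_{g,n})\ft \]
with the following properties.
\begin{enumerate}[i)]
\item At $t=0$ they are the bundles of conformal blocks.
\item The pullback of $\Omega_{g,n}$ under a gluing map is obtained by inserting $\eta^{-1}$ at the two branches of the node.
\item On $\M_{g,n}$ the class $\Omega_{g,n}(u_1,\dots,u_n)$ has the same Chern character as
\[ \ind^k\Big(e^{\E(A)}\prod_i\E^{p_i}(Pu_i)\Big), \]
where $\E^{p_i}$ denotes evaluation at the $i$-th marked point.
\item The Chern character of $\Omega_{g,n}(u_1,\dots,u_n)$ is $e^{-\frac12\dim(G)\lambda_1}$ times
\begin{multline}\label{e:graph}
\sum_{\Gamma}\sum_{\textnormal{labels}}\frac{1}{|\Aut\Gamma|}\,\xi_{\Gamma*}\bigg[\prod_{\textnormal{vertices}}\exp\Big(-\sum_{j\ge0}a_{f,j}\kappa_j\Big)\prod_{\textnormal{legs}}\Psi_f(u_i)(\psi_i)\\
\times\prod_{\textnormal{edges}}\frac{\delta_{ff'}-(\Psi_f\otimes\Psi_{f'})(\eta^{-1})(\psi,\psi')}{\psi+\psi'}\bigg].
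\end{multline}
Here $\Gamma$ runs over stable graphs and $\xi_\Gamma$ is the gluing map. Each vertex is labelled by an element of $\F$,and each leg or half-edge takes the label of its vertex.
\end{enumerate}
\end{theorem}

At $t=0$ this is the theorem of \cite{MOPPZ}. Like its authors, we use Teleman's classification of semisimple field theories \cite{Tel12}. Theorem \ref{t:stable} has two limits. We build $\Omega_{g,n}$ from conformal blocks by direct images, and do not construct a completed stack of bundles as in \cite{FTT}. Also, iii) is an equality of Chern characters in cohomology, and we do not claim it in algebraic K-theory.

Section \ref{s:AB} sets up the index in families and proves the change of boundary condition formula. Section \ref{s:heat} shows that the functionals \eqref{e:B} solve the resulting equation. Section \ref{s:index} proves Theorem \ref{t:main} and applies it to Higgs bundles. One consequence is that, for $k\ge4$ and large genus, a given positive weight space in the equivariant Verlinde formula admits no projectively flat connection. Section \ref{s:stable} proves Theorem \ref{t:stable}.

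Here is a case that can be checked by hand. Take $G=SL_2$, $k=0$, $\Sigma=\mathbb P^1$ and $V=\bC^2$. Consider the index of $\E^{x_1}V\cdot\E^{x_2}V$ as a K-class in $(x_1,x_2)\in\Sigma^2$. Only two strata of $\fM_\Sigma$ have non-zero local cohomology. The trivial bundle contributes $\cO$, and $\cO(1)\oplus\cO(-1)$ contributes $-\cO(1,1)$. So the Chern character is $1-e^D$, where $D$ is the diagonal. The index vanishes away from $D$, and comes entirely from the collision.

On the other side, $\F$ is the single point $\mathrm{diag}(i,-i)$. At $s=0$ one finds $\av V=0$ and $\av{V^2}=1-e^{-z}$. Since $D\psi_1=-D^2$, Theorem \ref{t:main} gives
\[ (1-e^{-D})\,\frac{1-e^{-\psi_1}}{1-e^{\psi_1}}=1-e^D . \]

\bigskip
\noindent\textbf{Notation.} Cohomology and K-groups have complex coefficients, and representations are identified with their characters. Let $T$, $W$, $\Lambda$, $\Pi$ be the maximal torus, Weyl group, weight lattice and coroot lattice, so that $R=\bC[T]^W$. Let $\mathfrak R_+$ be the positive roots, $\rho$ their half sum, $\theta$ the highest root, and $\hvee=\rho\cdot\theta+1$. The inner product is normalized by $|\theta|^2=2$, and is used to view $\Pi$ inside $\Lambda$.

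Fix $k\ge0$ and put $\ell=k+\hvee$. Let $\Lambda_k$ be the set of dominant weights with $\mu\cdot\theta\le k$, so that $H$ has basis $V_\mu$, $\mu\in\Lambda_k$. Put
\[ h_\mu=\frac{|\mu+\rho|^2-|\rho|^2}{2\ell}. \]
Let $T_\ell=\ell^{-1}\Lambda/\Pi\subset T$, and let $\F$ be a set of representatives for the regular $W$-orbits in $T_\ell$. Let $J=\sum_w(-1)^we^{w\rho}$, and fix a square root in
\[ \hJ=\big((-1)^{|\mathfrak R_+|}|T_\ell|\big)^{-1/2}J. \]
Then $|\F|=|\Lambda_k|$, $\hJ(f)^2>0$, and the orthogonality relations read
\begin{equation}\label{e:orth}
\sum_{f\in\F}\hJ(f)^2V_\mu(f)V_\nu(f)=\delta_{\mu\nu^*}=:\eta_0(V_\mu,V_\nu),\qquad \mu,\nu\in\Lambda_k.
\end{equation}
On $\Mbar_{g,n}$ we use the classes $\kappa_j=\pi_*\psi_{n+1}^{j+1}$, so $\kappa_0=2g-2+n$.

\section{Atiyah-Bott classes in families}\label{s:AB}

\subsection{The index homomorphism.}
A \emph{family} is a smooth projective morphism $\pi\colon C\to B$ whose fibers are connected curves of genus $g$, with $B$ smooth and quasi-projective. Cohomological identities for families also hold over $\M_{g,n}$, since it has a finite \'etale cover by such a $B$. We write $C^m$ for the fiber power over $B$. The Todd class of $\pi$ is $\Td=K/(e^K-1)$.

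Let $\varpi\colon\fM\to B$ be the relative stack of $G$-bundles. Let $L$ be the line bundle of level one \cite{Fal}, normalized to be trivial along the trivial $G$-bundle. For a section $p$ we write $\E^pV=\E(V\otimes\cO_p)$.

\begin{proposition}\label{p:finite}
Let $\mathcal E$ be a tensor product of complexes $\E(V_i\otimes\N_i)$. Then $R\varpi_*(L^k\otimes\mathcal E)$ is a perfect complex, and it commutes with base change of families.
\end{proposition}

\begin{proof}
Pull the family back to $C^m$, where it has tautological sections $x_1,\dots,x_m$. Let $\bI(V_1,\dots,V_m)$ be the direct image of $L^k\otimes\bigotimes\E^{x_i}V_i$. The K\"unneth and projection formulas give
\begin{equation}\label{e:Fubini}
R\varpi_*(L^k\otimes\mathcal E)=R\pi^m_*\big(\bI(V_1,\dots,V_m)\otimes(\N_1\boxtimes\dots\boxtimes\N_m)\big),
\end{equation}
where $\pi^m\colon C^m\to B$. So we may assume that $\mathcal E$ is a product of evaluation bundles.

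The finiteness argument of \cite[Section 1]{TW} now applies over $B$. The Harder-Narasimhan strata $\fM_\xi$ are smooth over $B$, with normal bundles $N_\xi$. The local cohomology along $\fM_\xi$ has a filtration whose quotients come from the stack of semistable bundles for the Levi subgroup of $\xi$. They are the $\xi$-invariant parts of $L^k\otimes\mathcal E\otimes\det N_\xi$ tensored with symmetric powers of a complex of negative $\xi$-weights.

The weight of $L^k\otimes\det N_\xi$ is $-\ell|\xi|^2+O(|\xi|)$, and the weights of $\mathcal E$ are $O(|\xi|)$. The constants depend only on $G$, $g$ and the $V_i$. Hence only finitely many strata contribute, each through finitely many symmetric powers. These contributions are bounded and coherent, because moduli spaces of semistable bundles are proper over $B$. The direct image may therefore be computed on one open substack of finite type, before and after base change. Since this substack is flat over $B$, base change follows.
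\end{proof}

We write $\ind^k(\mathcal E)\in K^0(B)$ for the class of this complex, and put
\[ I_m(U_1,\dots,U_m)=\ch\bI(U_1,\dots,U_m)\in H^*(C^m),\qquad U_i\in R. \]

\begin{definition}
Let $R'$ be a commutative algebra. A sequence of linear maps $I_m\colon R'^{\otimes m}\to H^*(C^m)$, $m\ge1$, is \emph{natural} if
\begin{enumerate}[i)]
\item $I_m$ is $S_m$-equivariant;
\item $I_{m+1}(1,U_1,\dots,U_m)$ is the pullback of $I_m(U_1,\dots,U_m)$;
\item $I_{m+1}(U_0,U_1,\dots,U_m)$ restricts to $I_m(U_0U_1,U_2,\dots,U_m)$ on the diagonal $x_0=x_1$.
\end{enumerate}
\end{definition}

By base change, the sequence $I_m$ defined by the index is natural.

\subsection{Conformal blocks.}
We use the following known results.

\begin{theorem}\label{t:blocks}
For $\mu_1,\dots,\mu_n\in\Lambda_k$ there are vector bundles $\bV_{g,n}(\mu_1,\dots,\mu_n)$ on $\Mbar_{g,n}$, equivariant under relabelling, with these properties.
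\begin{enumerate}[i)]
\item For smooth curves with disjoint sections, $\bV_{g,n}$ is $R\varpi_*(L^k\otimes\bigotimes\E^{p_i}V_{\mu_i})$ \cite{LS,Tel98,BF}.
\item Their pullbacks under gluing maps are obtained by inserting $\eta_0^{-1}$ at the node \cite{TUY}.
\item On $\M_{g,n}$ \cite{TUY,Tsu,MOPPZ,DGT},
\[ \ch\bV_{g,n}=\exp\Big(-\frac{k\dim G}{2\ell}\lambda_1-\sum_ih_{\mu_i}\psi_i\Big)\sum_{f\in\F}\hJ(f)^{2-2g}\prod_iV_{\mu_i}(f). \]
\end{enumerate}
\end{theorem}

These bundles are dual to the bundles of coinvariants, which accounts for the signs. The formula in iii) also gives the index when $(g,n)=(0,1)$. In that case the index is $\cO_B$ for $\mu=0$ and is zero otherwise.

\subsection{Affine Weyl group symmetry.}
Define $\bC[q^{\pm1}]$-linear operators on $\bC[T][q^{\pm1}]$ by
\[ \chi(F)=J^{-1}\sum_{w\in W}(-1)^ww(e^\rho F),\qquad r(e^\lambda)=e^\lambda(qe^\theta)^{-\lambda\cdot\theta},\qquad \sigma F=(qe^\theta)^{k+1}rF. \]
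Thus $\chi$ is the $R$-linear map given by the Weyl character formula. The operator $r$ is a ring automorphism, and at $q=1$ it is the reflection in $\theta$. So for $U\in R[q^{\pm1}]$,
\[ \delta U=\frac{rU-U}{1-q} \]
is a Laurent polynomial. For $U\in R$ its value at $q=1$ is the derivative of $U$ along $-\theta$. This is the correction term of \cite{Loi}, and it also appears in \cite[Section 3]{TW}.

On $C^{m+1}$, with points $x_0,\dots,x_m$, let $D_{0i}$ be the diagonals and let $y_i=1-e^{-D_{0i}}$. We allow the first argument of $I_{m+1}$ to lie in $R[q^{\pm1}]$ by putting $q=e^{\psi_0}$, where $\psi_0=x_0^*K$.

\begin{proposition}\label{p:Hecke}
For $F\in\bC[T][q^{\pm1}]$ and $U_1,\dots,U_m\in R$,
\begin{multline}\label{e:Hecke}
I_{m+1}\big(\chi(F),U_1,\dots,U_m\big)\\
+\sum_{S\subset\{1,\dots,m\}}\Big(\prod_{i\in S}y_i\Big)\,I_{m+1-|S|}\Big(\chi\Big(\sigma F\cdot\prod_{i\in S}\delta U_i\Big),(U_i)_{i\notin S}\Big)=0.
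\end{multline}
\end{proposition}

\begin{proof}
Work with the family over $C^{m+1}$. Let $\widehat\fM$ be the framed moduli space. It classifies a bundle, a formal coordinate $\zeta$ at $x_0$, and a trivialization of the bundle over the formal disk. The loop group $G(\!(\zeta)\!)$ acts on it by regluing \cite{BL}, and the group $\mathscr A$ of coordinate changes acts as well.

Let $\mathscr I$ be the Iwahori subgroup lying over the negative Borel subgroup. Let $\mathscr P$ be the parahoric subgroup with Lie algebra $\mathrm{Lie}(\mathscr I)\oplus\g_{-\theta}\zeta^{-1}$. Put
\[ \fM'=\widehat\fM/(\mathscr I\rtimes\mathscr A),\qquad \fM^0=\widehat\fM/(\mathscr P\rtimes\mathscr A). \]
A monomial $e^\mu q^n$ is a character of $\mathscr I\rtimes\mathscr A$, and so gives a line bundle on $\fM'$. Here $q$ is the cotangent line at $x_0$. The map $\fM'\to\fM$ is a bundle of flag varieties. By the Borel-Weil-Bott theorem it pushes $F$ forward to $\E^{x_0}\chi(F)$. Hence $\ind^k$ is defined and additive on the complexes generated by these line bundles, evaluation bundles and perfect complexes from the base.

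The map $b\colon\fM'\to\fM^0$ is a $\mathbb P^1$-fibration with relative canonical bundle $\omega_b=qe^\theta$. The line bundle $L^k\otimes e^\mu$ has degree $k-\mu\cdot\theta$ on its fibers. For any line bundle $\mathcal L$ of fiber degree $d\ge-1$ there is an isomorphism
\[ Rb_*\mathcal L\simeq Rb_*(\mathcal L\otimes\omega_b^{d+1})[1], \]
as in \cite{Dem}. For $d<-1$ the two line bundles exchange roles. Therefore, if $\mathcal E^0$ is one of the above complexes and is pulled back from $\fM^0$,
\begin{equation}\label{e:Demazure}
\ind^k(\mathcal E^0\cdot F)=-\ind^k(\mathcal E^0\cdot\sigma F).
\end{equation}

The bundle $EV$ does not descend to $\fM^0$, because $\mathscr P$ does not preserve the boundary condition $V[\![\zeta]\!]\subset V(\!(\zeta)\!)$. Let $V_{[\lambda]}$ denote the weight spaces, and replace this condition by
\[ \bigoplus_\lambda\zeta^{n_\lambda}V_{[\lambda]}[\![\zeta]\!],\qquad n_\lambda=\lceil\lambda\cdot\theta/2\rceil. \]
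Every root space $\g_\alpha\zeta^n$ of $\mathscr P$ has $n\ge\alpha\cdot\theta/2$. So the new lattice is preserved by $\mathscr P\rtimes\mathscr A$. It defines a modification $E^0V$ of $EV$ along $x_0$ which descends to $\fM^0$.

The two lattices differ by finitely many modes $V_{[\lambda]}\zeta^n$. Comparing each with a common sublattice gives $EV=E^0V+\cO_{x_0}\cdot Q_V$ in K-theory, where
\[ Q_V=\sum_\lambda\dim(V_{[\lambda]})\,e^\lambda\,\frac{1-q^{n_\lambda}}{1-q}. \]
The sum $\sum\dim(V_{[\lambda]})e^\lambda q^{n_\lambda}$ is $r$-invariant, since $\lceil-j/2\rceil=\lceil j/2\rceil-j$. Therefore
\[ rQ_V-Q_V=\delta V. \]
Pulling back along $x_i$ gives
\[ \E^{x_i}U_i=x_i^*E^0U_i+Y_iQ_{U_i},\qquad Y_i=1-\cO(-D_{0i}). \]
Substitute this into $\ind^k(F\prod_i\E^{x_i}U_i)$ and apply \eqref{e:Demazure} to each term. Because $\sigma(FF')=\sigma F\cdot rF'$, the result is
\[ -\ind^k\Big(\sigma F\prod_i\big(x_i^*E^0U_i+Y_i\,rQ_{U_i}\big)\Big)=-\ind^k\Big(\sigma F\prod_i\big(\E^{x_i}U_i+Y_i\,\delta U_i\big)\Big). \]
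Expanding the product and taking Chern characters gives \eqref{e:Hecke}.
\end{proof}

\section{The heat operator}\label{s:heat}

This section concerns only the functionals \eqref{e:B}. We extend them to $R[q^{\pm1}]$ by putting $q=e^z$, and write $\B^0_f$ for $\B_f$ at $s=0$. Formal Gaussian integrals of this kind are familiar in physics as expansions of holomorphic blocks \cite{BDP}.

\subsection{Regularity.}

\begin{lemma}\label{l:regular}
The series $\Phi_f$ and $\av U_f$ lie in $\bC[\![z,s]\!]$, and
\begin{equation}\label{e:deriv}
\frac{\partial\Phi_f}{\partial s_i}=\frac{z}{1-e^z}\av{V_i}_f,\qquad (1-e^z)\frac{\partial\av U_f}{\partial s_i}=\av{UV_i}_f-\av U_f\av{V_i}_f.
\end{equation}
At $s=0$,
\begin{equation}\label{e:initial}
\Phi_f=z\log\hJ(f)-\frac{|\rho|^2}{2\ell}z^2,\qquad \av{V_\mu}_f=V_\mu(f)e^{-h_\mu z}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{e:deriv} follows by differentiating \eqref{e:B}. Equation \eqref{e:initial} holds because $JV_\mu$ is an eigenfunction of $\Delta$ with eigenvalue $|\mu+\rho|^2$.

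For regularity we use the Hopf-Cole transformation. Near $f$, where $J\ne0$, put
\[ \phi(\tau)=z\log\Big(e^{-\tau z\Delta/2\ell}\Big(\hJ\exp\frac{A}{1-e^z}\Big)\Big). \]
The coefficient of each monomial in $s$ and $z^{\pm1}$ is a polynomial in $\tau$. With $\nabla e^\nu=\nu e^\nu$, the heat equation becomes
\begin{equation}\label{e:HJ}
\partial_\tau\phi=-\frac1{2\ell}\big(z\Delta\phi+\nabla\phi\cdot\nabla\phi\big),\qquad \phi(0)=z\log\hJ+\frac{z}{1-e^z}A.
\end{equation}
By induction on $n$, the coefficient of $\tau^n$ in $\phi$ has no pole at $z=0$. Hence $\Phi_f=\phi(1)(f)$ has none. To treat $\av U_f$, add $U$ to the list of the $V_i$ and use the first equation in \eqref{e:deriv}.
\end{proof}

The branch of $\log\hJ(f)$ does not affect Theorem \ref{t:main}, since $\pi_*K=2g-2$.

\begin{remark}\label{r:TW}
Let $B$ be a point and let $\N$ be a square root of $\omega_\pi$. Then Theorem \ref{t:main} involves only the coefficient of $z$ in $\Phi_f(te^{z/2},z)$. Solving \eqref{e:HJ} to this order by characteristics gives
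\[ \sum_{f\in\F}\bigg(\frac{\hJ(f_t)^2}{\det\big(1-t\ell^{-1}\nabla\nabla V(f_t)\big)}\bigg)^{1-g}, \]
where $f_t$ solves $f_t-t\ell^{-1}\nabla V(f_t)=f$ in logarithmic coordinates. This is the formula of \cite{TW,Loi}.
\end{remark}

\subsection{Twisted antisymmetry.}
Let $\mathcal I\subset R[q^{\pm1}]$ be the module of all elements $\chi(F+\sigma F)$.

\begin{lemma}\label{l:symmetry}\leavevmode
\begin{enumerate}[i)]
\item $\B_f\big(\chi(F+e^{\delta A}\sigma F)\big)=0$ for every $F\in\bC[T][q^{\pm1}]$.
\item $R[q^{\pm1}]=H[q^{\pm1}]\oplus\mathcal I$.
\item The image of $\mathcal I$ at $q=1$ is the kernel of the surjective restriction map $R\to\bC^\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=e^{\nu-\rho}$. Then
\[ \B^0_f(\chi(F))=\mathrm{const}\cdot e^{-z|\nu|^2/2\ell}\sum_w(-1)^we^{w\nu}(f). \]
Also $\sigma F=q^ne^{\nu'-\rho}$, where $n=\ell-\nu\cdot\theta$ and $\nu'=\nu+n\theta$. Thus $\nu'$ is the reflection of $\nu$ in the hyperplane $\nu\cdot\theta=\ell$, and $|\nu'|^2=|\nu|^2+2\ell n$. The characters in $\ell\Pi$ are trivial on $T_\ell$, so the sum over $W$ changes sign when $\nu$ is replaced by $\nu'$. Hence $\B_f^0$ vanishes on $\mathcal I$.

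For $F'=e^{A/(1-q)}F$ we have
\begin{equation}\label{e:conj}
e^{A/(1-q)}\chi(F+e^{\delta A}\sigma F)=\chi(F'+\sigma F').
\end{equation}
Applying $\B^0_f$ proves i).

Modulo $\mathcal I$, each generating reflection of $W\ltimes\ell\Pi$ multiplies $\chi(e^{\nu-\rho})$ by $-q^n$ for some $n$, and $n=0$ if the reflection fixes $\nu$. Moving $\nu$ into the closed fundamental alcove shows that $H[q^{\pm1}]$ and $\mathcal I$ span. By \eqref{e:orth}, the functionals $\B_f^0$ have no common kernel on $H[q^{\pm1}]$. This proves ii).

Finally, put $z=0$. The image of $\mathcal I$ vanishes on $\F$, and together with $H$ it spans $R$. The map $H\to\bC^\F$ is bijective by \eqref{e:orth}. This proves iii).
\end{proof}

\section{The families index formula}\label{s:index}

\subsection{Rigidity.}
The argument below is related to the contractibility of the Ran space \cite{BD}.

\begin{lemma}\label{l:rigid}
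Let $\epsilon_m$ be a natural sequence for the algebra $\bC^\F$, with values in $H^d(C^m)$ for a fixed $d$. If $\epsilon_1=0$, then $\epsilon_m=0$ for all $m$.
\end{lemma}

\begin{proof}
Let $1_f$, $f\in\F$, be the primitive idempotents. We first show that
\begin{equation}\label{e:mixed}
\epsilon_m(1_{f_1},\dots,1_{f_m})=0\qquad\text{if }f_1\ne f_m.
\end{equation}
Put $N=d+1$ and repeat the last argument $N$ times:
\[ \gamma=\epsilon_{m-1+N}(1_{f_1},\dots,1_{f_{m-1}},1_{f_m},\dots,1_{f_m}). \]
For $j=1,\dots,N$, let $\iota_j$ be the self-map of $C^{m-1+N}$ that replaces $x_{m-1+j}$ by $x_1$. It factors through a diagonal, and $1_{f_1}1_{f_m}=0$. So $\iota_j^*\gamma=0$ for each $j$, and therefore
\[ \gamma=\prod_{j=1}^N(1-\iota_j^*)\gamma. \]

Over $B'=C^{m-1}$ the family has the section $x_1$. This splits the direct image of the constant sheaf as $R\pi_*\bC=\bC\oplus\mathcal K$, with $\mathcal K$ concentrated in degrees $1$ and $2$. By the K\"unneth formula, $\prod_j(1-\iota_j^*)$ is the projection onto $H^*(B',\mathcal K^{\otimes N})$. That group vanishes in degrees below $N$. Hence $\gamma=0$. Restricting to the locus where the last $N$ points coincide proves \eqref{e:mixed}.

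By symmetry, $\epsilon_m$ vanishes on every list of idempotents that are not all equal. It follows that
\[ \epsilon_m(1_f,\dots,1_f)=\epsilon_m(1_f,1,\dots,1). \]
The right side is the pullback of $\epsilon_1(1_f)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}.}
Write the right side of the theorem as $\sum_fZ_f$. The classes $Z_f$ commute with base change. By \eqref{e:deriv},
\begin{equation}\label{e:dZ}
\frac{\partial Z_f}{\partial t_i}=Z_f\cdot\pi_*\big(\Td\cdot\ch\N_i\cdot\av{V_i}_f\big),
\end{equation}
where $\av{V_i}_f$ is evaluated at $s_j=t_j\ch\N_j$ and $z=K$. If $\N_i=\cO_p$, then $\Td\cdot\ch\N_i$ is the class of the section $p$, and \eqref{e:dZ} becomes
\begin{equation}\label{e:dZp}
\frac{\partial Z_f}{\partial t_i}=Z_f\cdot p^*\av{V_i}_f.
\end{equation}

Define $I'_m(U_1,\dots,U_m)\in H^*(C^m)$ to be the coefficient of $t_1\cdots t_m$ in $\sum_fZ_f$, for the family over $C^m$ with $V_i=U_i$ and $\N_i=\cO_{x_i}$. For general $\N_i$, apply \eqref{e:dZ} and \eqref{e:dZp} at $t_i=0$, for one $i$ after another. This shows that the coefficient of $t_1\cdots t_m$ in $\sum_fZ_f$ is
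\[ \pi^m_*\Big(I'_m(V_1,\dots,V_m)\prod_i\mathrm{pr}_i^*(\Td\cdot\ch\N_i)\Big). \]
By \eqref{e:Fubini} and Grothendieck-Riemann-Roch, the same coefficient on the left side of the theorem is given by this expression with $I_m$ in place of $I'_m$. The other non-constant coefficients are obtained by repeating entries in the list $(V_i,\N_i)$. The constant terms pull back to $I_1(1)$ and $I'_1(1)$ under the injective map $\pi^*$. So it suffices to prove that $I_m=I'_m$ for all $m\ge1$.

We first check that $I'_m$ has the properties established for $I_m$. By \eqref{e:dZp}, the class $I'_{m+1}(U_0,U_1,\dots,U_m)$ is the coefficient of $t_1\cdots t_m$ in
\begin{equation}\label{e:model}
\sum_fZ_f\cdot\av{U_0}_f(t_1y_1,\dots,t_my_m,\psi_0),
\end{equation}
where $Z_f$ is formed with the points $x_1,\dots,x_m$ only.

The sequence $I'_m$ is natural. Symmetry holds by definition, and the unit property holds because $\av1_f=1$. On the diagonal $x_0=x_1$ we have $y_1=1-e^{\psi_0}$. By \eqref{e:dZp} and \eqref{e:deriv}, the derivative of \eqref{e:model} in $t_1$ is then
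\[ \sum_fZ_f\big(\av{U_1}_f\av{U_0}_f+\av{U_0U_1}_f-\av{U_0}_f\av{U_1}_f\big)=\sum_fZ_f\av{U_0U_1}_f. \]
Setting $t_1=0$ gives the diagonal property.

The sequence $I'_m$ also satisfies \eqref{e:Hecke}. To see this, put $s_i=t_iy_i$ and $z=\psi_0$ in the identity $\av{\chi(F+e^{\delta A}\sigma F)}_f=0$ of Lemma \ref{l:symmetry}. Multiply by $Z_f$, sum over $f$, and take the coefficient of $t_1\cdots t_m$.

Next, $I'_1$ and $I_1$ agree on $H$. Mumford's relation is $\pi_*K^2=12\lambda_1$, and the Freudenthal-de Vries formula is $12|\rho|^2=\hvee\dim G$. With \eqref{e:initial}, they give
\[ I'_1(V_\mu)=\exp\Big(-\frac{k\dim G}{2\ell}\lambda_1-h_\mu K\Big)\sum_f\hJ(f)^{2-2g}V_\mu(f). \]
For $\mu\in\Lambda_k$ this equals $I_1(V_\mu)$, by Theorem \ref{t:blocks}.

Now suppose that $I_m\ne I'_m$ for some $m$. Let $d$ be the lowest cohomological degree in which any of the maps $I_m-I'_m$ is non-zero. Let $\epsilon_m$ be the component of $I_m-I'_m$ in degree $d$. This is a natural sequence.

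Apply \eqref{e:Hecke} to $I-I'$ and take the component of degree $d$. The classes $y_i$ and $e^{\psi_0}-1$ have no constant term. By the minimality of $d$, all that remains is
\[ \epsilon_{m+1}\big(\chi(F+\sigma F)|_{q=1},U_1,\dots,U_m\big)=0. \]
By Lemma \ref{l:symmetry} iii) and symmetry, $\epsilon_m$ factors through $(\bC^\F)^{\otimes m}$. Since $H$ maps onto $\bC^\F$, we have $\epsilon_1=0$. Lemma \ref{l:rigid} then gives $\epsilon_m=0$ for all $m$, which contradicts the choice of $d$. \qed

\subsection{Higgs bundles.}
The relative tangent complex of $\fM$ is $\E(\g)[1]$. For $g\ge2$ put
\[ \mathcal H_j=\ind^k\big(\Sym^j(\E(\g)[1])\big)\in K^0(\M_g). \]
The equivariant Verlinde formula \cite{GP,AGP,HL} computes the ranks of these classes. They count the sections of $L^k$ of weight $j$ on the moduli space of Higgs bundles.

Let $\g^{(j)}\in R$ be the $j$-th Adams operation of the adjoint representation. Define $a_{f,i}\in\bC\ft$ by
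\[ \sum_{i\ge-1}a_{f,i}z^i=\log\bigg(e^{-z\Delta/2\ell}\Big(\hJ\exp\Big(-\sum_{j\ge1}\frac{t^j\g^{(j)}}{j(1-e^{jz})}\Big)\Big)\bigg)(f). \]

\begin{corollary}
In $H^*(\M_g)\ft$,
\[ \sum_{j\ge0}t^j\ch\mathcal H_j=e^{-\frac12\dim(G)\lambda_1}\sum_{f\in\F}\exp\Big(-\sum_{i\ge0}a_{f,i}\kappa_i\Big). \]
Fix $k\ge4$ and $j\ge1$. For all sufficiently large $g$, the class $\mathcal H_j$ is not that of a projectively flat vector bundle.
\end{corollary}

\begin{proof}
By \eqref{e:Fubini}, $\mathcal H_j$ is the $S_j$-invariant part of $R\pi^j_*\bI(\g,\dots,\g)[j]$, where $S_j$ acts with Koszul signs. Consider a permutation with cycle lengths $j_1,\dots,j_c$. Its fixed locus is $C^c$. Its trace on the restricted complex is $(-1)^c\,\bI(\g^{(j_1)},\dots,\g^{(j_c)})$. Its alternating trace on the exterior algebra of the conormal bundle is $\prod_i(1-q_i^{j_i})/(1-q_i)$, where $q_i$ is the $i$-th cotangent line.

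The Lefschetz-Riemann-Roch theorem and a sum over cycle types therefore give
\[ \sum_jt^j\ch\mathcal H_j=\ch\ind^k\big(e^{\E(A)}\big),\qquad A=-\sum_{j\ge1}\frac{t^j}{j}\,\frac{\g^{(j)}}{1+q+\dots+q^{j-1}}. \]
The denominators are invertible in $K^0(C)$. The first assertion now follows from Theorem \ref{t:main}.

For large $g$ the classes $\kappa_1^2$ and $\kappa_2$ are independent \cite{Loo}. If $\mathcal H_j$ were projectively flat, $\ch_2\mathcal H_j$ would be a multiple of $\kappa_1^2$. So it suffices to show that the coefficient of $\kappa_2$ is non-zero.

Put $h=h_\theta=\hvee/\ell$ and $N_g(U)=\sum_f\hJ(f)^{2-2g}U(f)$. By \eqref{e:initial}, the coefficient of $t$ in $\sum_ia_{f,i}z^i$ is $\g(f)e^{-hz}/(e^z-1)$. Also $a_{f,2}$ vanishes at $t=0$. In terms of Bernoulli polynomials, the coefficient of $\kappa_2$ is therefore
\[ -\frac{B_3(-h)}6\,\frac{\big((2-2g)B_1(-h)\big)^{j-1}}{(j-1)!}\,N_g(\g^j)+O\big(g^{j-2}N_g(1)\big). \]
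Both Bernoulli values are non-zero, because $-h<0$.

It remains to bound $N_g(\g^j)$ from below. The basis $V_\mu$ of $\bC^\F$ has non-negative structure constants, and $N_g(V_\mu)\ge0$. By \eqref{e:orth}, $\hJ^{-2}=\sum_\mu V_\mu V_\mu^*$ on $\F$, and this contains $\g^2$. For $k\ge4$ we have $\g^2\in H$, so $\g^2$ contains both $\g$ and $1$. Hence $\hJ^{-2}\g^j$ contains $1$, and
\[ N_g(\g^j)\ge N_{g-1}(1)\ge N_g(1)\min_f\hJ(f)^2. \]
So the first term dominates for large $g$.
\end{proof}

\section{Extension to stable curves}\label{s:stable}

Throughout this section $A\in tR[q^{\pm1}]\ft$ is fixed, and a dot denotes $\partial/\partial t$. The brackets $\av U_f$ are now series in $t$ and $z$.

\subsection{Normalized insertions.}\label{s:normal}
We construct $P$ by a Birkhoff factorization, as is usual in quantum K-theory \cite{Giv00,IMT}. Let $\red\colon R[q^{\pm1}]\to H[q^{\pm1}]$ be the projection along $\mathcal I$. For $U\in R[q^{\pm1}]\ft$ put
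\[ \Theta(U)=\red\big(e^{A/(1-q)}U\big)\in H[q^{\pm1},(1-q)^{-1}]\ft. \]
By partial fractions the target is $H_+\oplus H_-$, where
\[ H_+=H[q^{\pm1}]\ft,\qquad H_-=(1-q)^{-1}H[(1-q)^{-1}]\ft. \]
Note that $\B_f=\B_f^0\circ\Theta$.

By \eqref{e:conj}, $\Theta$ kills the elements $\chi(F+e^{\delta A}\sigma F)$. By Lemma \ref{l:symmetry} ii) and induction on the power of $t$, every $U$ is the sum of such an element and an element of $H_+$. So the image of $\Theta$ is $\mathcal T=\Theta(H_+)$. On $H_+$ the map $\Theta$ is the identity modulo $t$. Hence the projection $\mathcal T\to H_+$ along $H_-$ is bijective.

\begin{definition}
For $u\in H$, let $Pu$ be the unique element of $H_+$ with $\Theta(Pu)\in u+H_-$. Extend $P$ linearly over $\bC[q^{\pm1}]\ft$, and put $S=\Theta P$. Then $S\colon H_+\to\mathcal T$ is an isomorphism. Define $v=v(q)\in H_+$ by $Sv=\Theta(\dot A)$.
\end{definition}

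Put $b_f=\exp\big(\sum_{j\ge0}a_{f,j}z^j\big)$. Then \eqref{e:Psi}, with $q=e^z$, gives
\begin{equation}\label{e:Psib}
\Psi_f(u)=b_f\av{Pu}_f,\qquad \Psi_f(v)=b_f\av{\dot A}_f.
\end{equation}
By Lemma \ref{l:regular} these are power series in $z$.

\begin{lemma}\label{l:normal}
The form $\eta$ in \eqref{e:eta} is independent of $z$, is symmetric, and equals $\eta_0$ at $t=0$. There is an $M\in\mathrm{End}(H)\ft$ such that
\begin{equation}\label{e:M}
(1-e^z)\,\partial_t\av{Pu}_f=\av{PMu}_f-\av{\dot A}_f\av{Pu}_f,\qquad \dot\eta(u,u')=\eta(Mu,u').
\end{equation}
\end{lemma}

\begin{proof}
The factors $e^{\mp a_{f,-1}/z}$ cancel in \eqref{e:eta}. So \eqref{e:orth} gives
\[ \eta(u,u')=\eta_0\big((Su)(q),(Su')(q^{-1})\big). \]
Each coefficient of $t$ on the right is a rational function on the Riemann sphere, whose only possible pole is at $q=1$. The left side is regular there. So these functions are constant. Symmetry follows on replacing $z$ by $-z$, and the value at $t=0$ is clear.

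The element
\[ (1-q)\dot Su=\Theta\big(\dot A\,Pu+(1-q)\dot Pu\big) \]
lies in $\mathcal T$. Since $\dot Su\in H_-$, the projection of this element to $H_+$ does not depend on $q$. Call it $Mu$. Then $(1-q)\dot Su=SMu$. Applying $\B_f^0$ gives
\[ (1-e^z)\,\partial_t\B_f(Pu)=\B_f(PMu). \]
Together with $(1-e^z)\partial_t\B_f(1)=\B_f(\dot A)$, this proves the first equation in \eqref{e:M}. We also obtain
\[ \dot\eta(u,u')=\frac{\eta(Mu,u')}{1-q}+\frac{\eta(u,Mu')}{1-q^{-1}}. \]
Letting $q\to0$ proves the second.
\end{proof}

At $z=0$ the first equation in \eqref{e:M} says
\begin{equation}\label{e:eigen}
\Psi_f(Mu)(0)=\av{\dot A}_f(0)\,\Psi_f(u)(0).
\end{equation}

\subsection{The K-classes and the gluing axiom.}
Over smooth curves, an index class is the direct image of an evaluation class from the universal curve. We impose the same rule over stable curves. Let $\pi\colon\Mbar_{g,n+1}\to\Mbar_{g,n}$ be the universal curve, and let $\bL$ be the cotangent line at the last point.

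\begin{definition}
Let $\Omega_{g,n}$ be the unique series in $t$ that equal $\bV_{g,n}$ at $t=0$ and satisfy
\begin{equation}\label{e:flow}
\dot\Omega_{g,n}(u_1,\dots,u_n)=\pi_!\,\Omega_{g,n+1}\big(u_1,\dots,u_n,v(\bL)\big).
\end{equation}
Let $\widetilde\eta$ be the bilinear form that equals $\eta_0$ at $t=0$ and satisfies
\[ \partial_t\widetilde\eta(u,u')=\Omega_{0,3}(u,u',v(1)). \]
\end{definition}

The maps $\Omega_{g,n}$ are $S_n$-equivariant by construction. The need to deform the metric is the phenomenon found in quantum K-theory by Givental and Lee \cite{Giv00,Lee}.

\begin{proposition}\label{p:glue}
The classes $\Omega_{g,n}$ satisfy the gluing axiom with respect to $\widetilde\eta$.
\end{proposition}

\begin{proof}
Let $\xi\colon X\to\Mbar_{g,n}$ be a gluing map with one node. Write $\Omega_X(\beta)$ for the class on $X$ with $\beta\in H\otimes H$ inserted at the two branches. It is an exterior product if the node is separating. We prove $\xi^*\Omega_{g,n}=\Omega_X(\widetilde\eta^{-1})$ modulo $t^m$, for all $\xi$ at once, by induction on $m$. The case $m=1$ is Theorem \ref{t:blocks} ii).

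Since $\pi$ is flat, $\xi^*\pi_!$ may be computed on the pullback of the universal curve to $X$. That curve is obtained from its partial normalization by identifying two sections. So the direct image of a K-class is its direct image from the partial normalization, minus its restriction to the node.

Each component of the partial normalization maps to $\Mbar_{g,n+1}$ by a gluing map, compatibly with $\bL$. By induction and \eqref{e:flow}, these components together contribute $\dot\Omega_X(\widetilde\eta^{-1})$ modulo $t^m$.

The node maps to $\Mbar_{g,n+1}$ by gluing in a three-pointed sphere that carries the last marked point. There $\bL$ is trivial. Applying the inductive hypothesis twice shows that the restriction to the node is $\Omega_X\big(\widetilde\eta^{-1}(\partial_t\widetilde\eta)\widetilde\eta^{-1}\big)$ modulo $t^m$.

Thus $\xi^*\dot\Omega_{g,n}\equiv\partial_t\big(\Omega_X(\widetilde\eta^{-1})\big)$ modulo $t^m$. Integrating in $t$ completes the induction.
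\end{proof}

\subsection{The Chern character.}
Let $\Omega'_{g,n}$ be the cohomology class in Theorem \ref{t:stable} iv). Over $\M_{g,n}$ we have $\pi_*K^{j+1}=\kappa_j-\sum_i\psi_i^j$. Only the graph without edges contributes there, so
\begin{equation}\label{e:smooth}
\Omega'_{g,n}(u_1,\dots,u_n)\big|_{\M_{g,n}}=\sum_fZ_f\prod_i\av{Pu_i}_f(\psi_i),
\end{equation}
where $Z_f=\exp\big(-\frac12\dim(G)\lambda_1-\pi_*\Phi_f\big)$ as before. The marked sections are disjoint. So by Theorem \ref{t:main} and \eqref{e:dZp}, the right side of \eqref{e:smooth} is the Chern character of the index in Theorem \ref{t:stable} iii).

\begin{lemma}\label{l:flow}
We have $\dot\eta(u,u')=\Omega'_{0,3}(u,u',v(1))$. Moreover, over $\M_{g,n}$,
\[ \dot\Omega'_{g,n}(u_1,\dots,u_n)=\pi_*\Big(\Td\cdot\,\Omega'_{g,n+1}\big(u_1,\dots,u_n,v(e^{\psi_{n+1}})\big)\Big). \]
\end{lemma}

\begin{proof}
By \eqref{e:Psib} and \eqref{e:eigen},
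\[ \Omega'_{0,3}(u,u',v(1))=\sum_f\Psi_f(Mu)(0)\,\Psi_f(u')(0)=\eta(Mu,u'). \]
The first claim follows from \eqref{e:M}.

For the second, let $D_1,\dots,D_n$ be the marked sections of the universal curve over $\M_{g,n}$. Let $\psi_1,\dots,\psi_n$ and $\kappa_j$ denote classes pulled back from $\M_{g,n}$. The corresponding classes of $\Mbar_{g,n+1}$ are $\psi_i+D_i$ and $\kappa_j+\psi_{n+1}^j$, and $\psi_{n+1}=K+\sum D_i$. On $D_i$ we have $K=\psi_i=-D_i$. Put $X_f=Z_f/\prod_ib_f(\psi_i)$.

The graph without edges contributes
\[ \sum_fX_f\,\av{\dot A}_f(\psi_{n+1})\prod_i\Psi_f(u_i)(\psi_i+D_i). \]
We expand in the disjoint divisors $D_i$ and use \eqref{e:eigen}. This contribution becomes
\begin{equation}\label{e:expand}
\sum_fX_f\bigg[\av{\dot A}_f(K)\prod_i\Psi_f(u_i)(\psi_i)+\sum_iD_i\,\gamma_{f,i}(\psi_i)\prod_{j\ne i}\Psi_f(u_j)(\psi_j)\bigg],
\end{equation}
where
\[ \gamma_{f,i}(z)=\frac{\av{\dot A}_f(z)\,\Psi_f(u_i)(z)-\Psi_f(Mu_i)(0)}{z}. \]

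The only other graphs that contribute are those of the divisors $D_i$. The rational tail, with label $f'$, gives the factor $\Psi_{f'}(Mu_i)(0)$. Sum over $f'$ against the edge term and use \eqref{e:eta} at $z=0$. The effect is to add
\[ \frac{\Psi_f(Mu_i)(0)-\Psi_f(Mu_i)(z)}{z} \]
to $\gamma_{f,i}$. By \eqref{e:M}, the whole class is therefore \eqref{e:expand} with $\gamma_{f,i}$ replaced by
\[ \frac{e^z-1}{z}\,b_f\,\partial_t\av{Pu_i}_f. \]

Multiplying by $\Td$ and pushing forward gives
\[ \sum_fZ_f\Big[\pi_*\big(\Td\cdot\av{\dot A}_f(K)\big)\prod_i\av{Pu_i}_f(\psi_i)+\partial_t\prod_i\av{Pu_i}_f(\psi_i)\Big]. \]
By \eqref{e:dZ} this is the derivative of \eqref{e:smooth}.
\end{proof}

By a \emph{cohomological field theory} we mean a system of equivariant maps $H^{\otimes n}\to H^*(\Mbar_{g,n})$, $n\ge1$, that satisfies the gluing axiom for a non-degenerate symmetric form. No axiom is imposed for forgetting points. The classes on $\Mbar_{0,3}$ make $H$ an algebra.

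\begin{theorem}[Teleman \cite{Tel12}]\label{t:Teleman}
Suppose that the algebra of a cohomological field theory over $\bC$ is semisimple. Then the theory is a graph sum of the form \eqref{e:graph}, with $\dim H$ labels, for some constants $a_{f,j}$ and some linear maps $\Psi_f\colon H\to\bC[\![z]\!]$ satisfying \eqref{e:eta}.
\end{theorem}

This is Givental's formula \cite{Giv01} written in the basis of normalized idempotents. Since no unit axiom is assumed, the vertex terms are not tied to the $\Psi_f$.

\begin{proof}[Proof of Theorem \ref{t:stable}]
Part i) holds by definition. In view of Proposition \ref{p:glue} and \eqref{e:smooth}, it remains to prove that $\widetilde\eta=\eta$ and $\ch\Omega=\Omega'$.

The class $\lambda_1$ is additive under gluing. So $e^{\frac12\dim(G)\lambda_1}\ch\Omega$ is a cohomological field theory over $\bC\ft$. Its algebra is a deformation of $\bC^\F$, and hence splits over $\bC\ft$. Apply Theorem \ref{t:Teleman} over the algebraic closure of $\bC(\!(t)\!)$, which is isomorphic to $\bC$ as a field. We obtain a graph sum with data $\widetilde\Psi_f$, $\widetilde a_{f,j}$.

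These data can be read off from smooth curves. The functionals $\widetilde\Psi_f(\cdot)(0)$ are the coordinates in the basis of normalized idempotents, and the numbers $e^{-\widetilde a_{f,0}}$ are the structure constants in that basis. They lie over $\bC\ft$, and are determined by $\widetilde\eta$ and $\Omega_{0,3}$ up to order and signs. We fix these choices so as to match $\Psi_f(\cdot)(0)$ at $t=0$.

In any bounded range of degrees, the classes $\psi_1,\psi_2,\kappa_1,\kappa_2,\dots$ are algebraically independent on $\M_{g,2}$ for large $g$ \cite{Loo}. Insert $u$ at the first point and the $f$-th normalized idempotent at the second. The terms not involving $\psi_2$ are
\[ \exp\Big(-\sum_{j\ge0}\widetilde a_{f,j}\kappa_j\Big)\widetilde\Psi_f(u)(\psi_1). \]
So all the data have coefficients in $\bC\ft$. Modulo $t^m$ they are determined by $\widetilde\eta$ and by the restrictions of $\ch\Omega$ to the spaces $\M_{g,n}$, both taken modulo $t^m$. The same procedure recovers $\Psi_f$ and $a_{f,j}$ from $\eta$ and $\Omega'$.

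Consequently, suppose that $\widetilde\eta\equiv\eta$ modulo $t^m$, and that $\ch\Omega\equiv\Omega'$ modulo $t^m$ on every $\M_{g,n}$. Then $\ch\Omega\equiv\Omega'$ modulo $t^m$ on every $\Mbar_{g,n}$.

For $m=1$ these hypotheses hold by Theorem \ref{t:blocks}. Assume that they hold for some $m$, so that $\ch\Omega\equiv\Omega'$ modulo $t^m$ everywhere. Apply Grothendieck-Riemann-Roch to \eqref{e:flow} over $\M_{g,n}$, and compare with Lemma \ref{l:flow}. We find that $\ch\dot\Omega\equiv\dot\Omega'$ on $\M_{g,n}$ and that $\partial_t\widetilde\eta\equiv\dot\eta$, both modulo $t^m$. Integrating in $t$ gives the hypotheses for $m+1$. The theorem follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} J.~E. Andersen, S.~Gukov, D.~Pei, \emph{The Verlinde formula for Higgs bundles}, arXiv:1608.01761.

\bibitem{AB} M.~F. Atiyah, R.~Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

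\bibitem{BL} A.~Beauville, Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I \textbf{320} (1995).

\bibitem{BDP} C.~Beem, T.~Dimofte, S.~Pasquetti, \emph{Holomorphic blocks in three dimensions}, J. High Energy Phys. (2014).

\bibitem{BD} A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc., 2004.

\bibitem{BF} P.~Belkale, N.~Fakhruddin, \emph{Triviality properties of principal bundles on singular curves}, Algebr. Geom. \textbf{6} (2019).

\bibitem{DGT} C.~Damiolini, A.~Gibney, N.~Tarasca, \emph{Vertex algebras of CohFT-type}, in Facets of algebraic geometry, Cambridge Univ. Press, 2022.

\bibitem{Dem} M.~Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. \textbf{33} (1976).

\bibitem{Fal} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003).

\bibitem{FTT} E.~Frenkel, C.~Teleman, A.~J. Tolland, \emph{Gromov-Witten gauge theory}, Adv. Math. \textbf{288} (2016).

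\bibitem{Giv00} A.~Givental, \emph{On the WDVV equation in quantum K-theory}, Michigan Math. J. \textbf{48} (2000).

\bibitem{Giv01} A.~Givental, \emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem{GP} S.~Gukov, D.~Pei, \emph{Equivariant Verlinde formula from fivebranes and vortices}, Comm. Math. Phys. \textbf{355} (2017).

\bibitem{HL} D.~Halpern-Leistner, \emph{The equivariant Verlinde formula on the moduli of Higgs bundles}, arXiv:1608.01754.

\bibitem{IMT} H.~Iritani, T.~Milanov, V.~Tonita, \emph{Reconstruction and convergence in quantum K-theory via difference equation}, Int. Math. Res. Not. (2015).

\bibitem{LS} Y.~Laszlo, C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997).

\bibitem{Lee} Y.-P. Lee, \emph{Quantum K-theory I: Foundations}, Duke Math. J. \textbf{121} (2004).

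\bibitem{Loi} Y.~Loizides, \emph{Families of elliptic boundary problems and index theory of the Atiyah-Bott classes}, arXiv preprint, April 2023.

\bibitem{Loo} E.~Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel-Jacobi map}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem{MOPPZ} A.~Marian, D.~Oprea, R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{The Chern character of the Verlinde bundle over $\Mbar_{g,n}$}, J. Reine Angew. Math. \textbf{732} (2017).

\bibitem{Tel98} C.~Teleman, \emph{Borel-Weil-Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. \textbf{134} (1998).

\bibitem{Tel12} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem{TW} C.~Teleman, C.~Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. \textbf{170} (2009).

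\bibitem{Tra} O.~Trapeznikova, \emph{Residue formulas for equivariant Euler characteristics on parabolic $\mathrm{SL}_2$- and $\mathrm{SL}_3$-Higgs moduli spaces}, arXiv:2611.39075.

\bibitem{Tsu} Y.~Tsuchimoto, \emph{On the coordinate-free description of the conformal blocks}, J. Math. Kyoto Univ. \textbf{33} (1993).

\bibitem{TUY} A.~Tsuchiya, K.~Ueno, Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989).

\end{thebibliography}

\end{document}
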